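\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[a4paper]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbf{C}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\Hom}{{\rm Hom}}
\newcommand{\Tor}{{\rm Tor}}
\newcommand{\Wh}{{\rm Wh}}
\newcommand{\Inv}{{\rm Inv}}
\newcommand{\hgt}{{\rm ht}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\X}{\mathscr{X}_{Q,n}}
\newcommand{\sg}{\sigma_{\mathscr{X}}^{\mathbf{g}}}
\newcommand{\g}{\mathbf{g}}
\newcommand{\Ld}{\mathfrak{L}}
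\newcommand{\ta}{\tilde{\alpha}}
\newcommand{\angb}[2]{\left\langle #1, #2 \right\rangle}
\newcommand{\val}[1]{\left| #1 \right|}
\newcommand{\saw}[1]{(\!( #1 )\!)}

\begin{document}

\title[Whittaker space for covers of Kac--Moody groups]{Kazhdan--Lusztig representations and Whittaker space for covers of Kac--Moody groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We extend Gao's formula for the Whittaker space of the constituents of a regular unramified principal series to the Hecke algebras of all symmetrizable metaplectic Kac--Moody root data. The formula pairs a Kazhdan--Lusztig representation with a permutation representation twisted by Gauss sums. For an infinite Weyl group the twist cannot be removed. We use it to decide when the theta representation is generic in simply-laced type. For a loop group this happens exactly when the Coxeter number divides the degree of the cover, and we compute the dimension. In indefinite type it happens only for complete graphs and degrees divisible by three.
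\end{abstract}

\tableofcontents

\section{Introduction}

Kazhdan and Lusztig \cite{KL} defined cells, and the representations they carry, for an arbitrary Coxeter group. For a finite Weyl group these representations govern the reducibility of a regular principal series of a $p$-adic group. Indeed, Rodier \cite{Rod} indexed the constituents by regions of a hyperplane arrangement, and these regions are unions of cells when the walls are simple.

On an $n$-fold cover a constituent may have several Whittaker functionals. Kazhdan and Patterson \cite{KP} counted them for the theta representations of covers of ${\rm GL}_r$, and Gao \cite{Ga1} did so for split reductive groups. In \cite{Ga2}, Gao treated all constituents $\pi_\Gamma$ of a regular unramified principal series whose reducibility is caused by simple roots. For persistent covers he proved
\begin{equation} \label{E:Gao}
\dim \Wh(\pi_\Gamma)=\angb{\sigma_{\mathscr{X}}}{\sigma_\Gamma}.
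\end{equation}
Here $\sigma_\Gamma$ is a sum of cell representations and $\sigma_{\mathscr X}$ is the permutation representation of the Weyl group on a finite set $\X$. The Hecke module behind this formula, which is the Iwahori component of the Gelfand--Graev representation, was described by Gao, Gurevich and Karasiewicz \cite{GGK}; see also \cite{BP, Bu}.

Patnaik and Pusk\'as \cite{PP} constructed metaplectic covers of Kac--Moody groups, with a view to multiple Dirichlet series that have infinitely many functional equations. They showed that the Iwahori--Whittaker functions are computed by the Demazure--Lusztig operators of Chinta, Gunnells and Pusk\'as \cite{CGP}. Related modules over double affine Hecke algebras are studied by Sahi, Stokman and Venkateswaran \cite{SSV1, SSV2}, and H\'ebert \cite{He} extended Rodier's decomposition to Kac--Moody Hecke algebras. Thus both sides of \eqref{E:Gao} make sense for an infinite Weyl group. As far as we know, they have not been compared, even for the theta representation.

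\subsection{The main results}
In \S\ref{S:cov} we recall the Hecke algebra $\cH$ of an $n$-fold cover and its Demazure--Lusztig module $\cV$. The Whittaker space of an $\cH$-module $\pi$ is defined as the dual of $\pi\otimes_\cH\cV$.

In \S\ref{S:ps} we consider a regular character $\chi$ whose set $\Sigma$ of reducibility roots consists of simple roots. The constituents $\pi_S$ of the principal series $I(\chi)$ are indexed by the subsets $S\subseteq\Sigma$ whose complement generates a finite Weyl group. Each has a counterpart $\sigma_S$, which is the sign twist of a Kazhdan--Lusztig representation of the parabolic subgroup $W_\Sigma$.

In \S\ref{S:main} we attach to $\chi$ a monomial representation $\sg$ of $W_\Sigma$, of dimension $\val{\X}$. It is obtained from $\sigma_{\mathscr X}$ by inserting Gauss sums and half-integral powers of the order $q$ of the residue field. We assume throughout that $q\equiv 1 \bmod 2n$.

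\begin{thm}[Theorem \ref{T:main}] \label{T:A}
For every symmetrizable Kac--Moody root datum, every $n$-fold cover and every constituent $\pi_S$, one has
$$\Wh(\pi_S)\simeq \Hom_{W_\Sigma}\big(\sigma_S,(\sg)^*\big).$$
More generally, $\Tor_i^\cH(\pi_S,\cV)\simeq \Tor_i^{\C[W_\Sigma]}(\sigma_S,\sg)$ for all $i\ge 0$.
\end{thm}

In \S\ref{S:loop} and \S\ref{S:indef} we evaluate the right hand side for the theta representation $\Theta$. We take a connected simply-laced Dynkin diagram and a quadratic form with $Q(\alpha^\vee)=1$. We also assume that the simple roots are part of a basis of the character lattice, which is the analogue of having a connected centre. Call $\Theta$ generic if $\Wh(\Theta)\ne0$.

\begin{thm}[Theorems \ref{T:loop} and \ref{T:indef}] \label{T:B}
Under these assumptions the following hold.
\begin{enumerate}
\item[(i)] Suppose that the diagram is affine. Let $r$ and $h$ be the rank and the Coxeter number of the underlying finite root system, and let $\Omega$ be its weight lattice modulo its root lattice. Then
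$$\dim\Wh(\Theta)=\begin{cases} \dfrac{\val{\X}}{n^r h^2\val{\Omega}} & \text{if } h\mid n,\\[2mm] 0&\text{otherwise.}\end{cases}$$
\item[(ii)] Suppose that the diagram is indefinite. Then $\Theta$ is generic if and only if the diagram is a complete graph and $3\mid n$.
\end{enumerate}
\end{thm}

The proof of Theorem \ref{T:A} resolves $\pi_S$ and $\sigma_S$ by the same complex of modules induced from finite parabolic subgroups. The proof of Theorem \ref{T:B}(i) has two steps.
\begin{enumerate}
\item[(S1)] An orbit in $\X$ contributes to $\Wh(\Theta)$ only if a certain character of a translation lattice is trivial. The absolute value of this character singles out the point $\rho/h$ of the fundamental alcove.
\item[(S2)] At that point the character is a product of Gauss sums over the positive roots. We show that it is trivial, using a Gamma function identity of Cohen-Aptel and Schechtman \cite{CS} and a theorem of Deligne and Gross--Koblitz \cite{De, GK}.
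\end{enumerate}

\subsection{Consequences and scope}
\begin{enumerate}
\item[(R1)] In finite simply-laced type, under the same assumptions, $\Theta$ is generic for all $n\ge h$. Theorem \ref{T:B} shows that genericity in large degree is special to finite type. For instance, the theta representation of a cover of $E_{10}$ is never generic.
\item[(R2)] The higher Tor groups in Theorem \ref{T:A} need not vanish. So the Whittaker functor is not exact, and the inclusion--exclusion argument of \cite{Ga2} needs a correction term. Corollary \ref{C:IE} gives it for loop groups.
\item[(R3)] All results concern modules over the Bernstein--Lusztig algebra, which is the setting of \cite{He}. We do not construct smooth representations of the covering Kac--Moody group. Theorem \ref{T:B} leaves the non-simply-laced diagrams open. We also make no progress on the broader problem, raised in \cite{Ga2}, of computing $\dim\Wh(\pi)$ for every genuine representation of a reductive cover.
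\end{enumerate}

\section{Covering data and the Whittaker space} \label{S:cov}

\subsection{Root data}
Fix a root datum for a symmetrizable generalized Cartan matrix. Its cocharacter lattice is $Y$, and its simple roots $\Delta$ and simple coroots $\Delta^\vee$ are linearly independent. Let $\Phi$ be the set of real roots and $W$ the Weyl group, with simple reflections $w_\alpha$ and sign character $\varepsilon$. Put
$$\Inv(w)=\{\beta\in\Phi_+: w\beta<0\},\qquad \Ld(w)=\{\alpha\in\Delta: w_\alpha w<w\}.$$
A subset $J\subseteq\Delta$ is \emph{spherical} if the group $W_J$ that it generates is finite. The left descent set $\Ld(w)$ is always spherical.

Let $Q:Y\to\Z$ be a $W$-invariant quadratic form, with bilinear form $B$. Then $B(y,\beta^\vee)=Q(\beta^\vee)\angb{y}{\beta}$ for $\beta\in\Phi$. For $n\ge1$ put
$$Y_{Q,n}=\{y\in Y: B(y,Y)\subseteq n\Z\},\qquad \X=Y/Y_{Q,n},$$
$$n_\beta=n/\gcd(n,Q(\beta^\vee)),\qquad \tilde\beta=n_\beta\beta^\vee\in Y_{Q,n}.$$
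Note that $n_\beta$ divides $\angb{\mu}{\beta}$ for $\mu\in Y_{Q,n}$. Choose $\rho\in Y\otimes\Q$ with $\angb{\rho}{\alpha}=1$ for all $\alpha\in\Delta$, and set
$$w[y]=w(y-\rho)+\rho,\qquad a_\beta(y)=\angb{y-\rho}{\beta}\in\Z .$$
Thus $w_\alpha[y]=y-a_\alpha(y)\alpha^\vee$, and $W$ acts on $Y$ and on $\X$.

\subsection{Gauss sums}
Let $\F_q$ be the residue field, with $q\equiv1\bmod 2n$, and write $v=q^{-1}$. Fix a character $\omega$ of $\F_q^\times$ of order $n$ and a nontrivial additive character $\psi$. The Gauss sum
$$\g(k)=q^{-1}\sum_{u\in\F_q^\times}\omega(u)^k\psi(u)$$
equals $-v$ if $n\mid k$. Otherwise $\g(k)\g(-k)=v$, because $\omega(-1)=1$. We normalize it by
$$G(k)=\begin{cases}-q^{1/2}\g(k)& \text{if } n\nmid k,\\ 1&\text{if } n\mid k.\end{cases}$$
Then $\val{G(k)}=1$ and $G(k)G(-k)=1$. We also use the odd periodic function $\saw{t}$, which is $t-\lfloor t\rfloor-\frac12$ for $t\notin\Z$ and $0$ for $t\in\Z$.

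\subsection{The Hecke algebra}
Let $\cH_W$ be the Hecke algebra of $W$, with $(T_\alpha+1)(T_\alpha-v)=0$. Let $\cA=\C[Y_{Q,n}]$, with basis $z^\mu$. The Bernstein--Lusztig algebra $\cH=\cA\otimes\cH_W$ (see \cite{BGR}) contains both as subalgebras, and
\begin{equation}\label{E:BL}
T_\alpha z^\mu-z^{w_\alpha\mu}T_\alpha=(v-1)\frac{z^\mu-z^{w_\alpha\mu}}{1-z^{-\ta}} .
\end{equation}
Let $\cV=\C[Y]$, on which $\cA$ acts by multiplication. For $y\in Y$ and $\alpha\in\Delta$ put $k=\lceil\angb{y}{\alpha}/n_\alpha\rceil$ and
\begin{equation}\label{E:DL}
T_\alpha z^y=(1-v)\frac{z^{-k\ta}-1}{1-z^{-\ta}}\,z^y+\g\big(a_\alpha(y)Q(\alpha^\vee)\big)\,z^{w_\alpha[y]}.
\end{equation}
These are the metaplectic Demazure--Lusztig operators of \cite{CGP}, where it is proved that they satisfy the quadratic and braid relations. Each of these relations involves only a finite root system of rank at most two, so they hold in the Kac--Moody case; see also \cite{PP}. Relation \eqref{E:BL} follows directly from \eqref{E:DL}. Hence $\cV$ is a left $\cH$-module, and it is free of rank $\val{\X}$ over $\cA$.

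\begin{dfn}
The Whittaker space of a right $\cH$-module $\pi$ is
$$\Wh(\pi)=(\pi\otimes_\cH\cV)^*=\Hom_\cH(\pi,\cV^*).$$
\end{dfn}

In finite type $\cV$ is, up to normalization, the Iwahori component of the Gelfand--Graev representation \cite{GGK}. So in that case $\Wh(\pi)$ is the usual space of Whittaker functionals.

\section{Regular unramified principal series} \label{S:ps}

\subsection{The constituents}
For a character $\chi$ of $Y_{Q,n}$ put
$$I(\chi)=\chi\otimes_\cA\cH,\qquad \Phi(\chi)=\{\beta\in\Phi:\chi(\tilde\beta)=v\}.$$
We assume that $\chi$ is \emph{regular}, that is, has trivial stabilizer in $W$, and that $\Sigma:=\Phi(\chi)$ is contained in $\Delta$. As an $\cH_W$-module, $I(\chi)$ is $\cH_W$ itself.

Let $\{C_w\}$ be the Kazhdan--Lusztig basis of $\cH_W$. By \cite[\S2.3]{KL}, we have $T_\alpha C_w=-C_w$ if $\alpha\in\Ld(w)$. Otherwise $(T_\alpha-v)C_w$ is a combination of elements $C_x$ with $\alpha\in\Ld(x)$. Therefore
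\begin{equation}\label{E:N}
N_\alpha:=(T_\alpha-v)\cH_W={\rm Span}\{C_w:\alpha\in\Ld(w)\}.
\end{equation}
For $\alpha\in\Sigma$, relation \eqref{E:BL} shows that $1\otimes(T_\alpha-v)$ is an eigenvector for $\cA$. So $N_\alpha$ is an $\cH$-submodule of $I(\chi)$. For $J,S\subseteq\Sigma$ define
$$P_J=I(\chi)\Big/\sum_{\alpha\in J}N_\alpha,\qquad \pi_S=\bigcap_{\alpha\in\Sigma- S}{\rm Ker}\big(P_S\to P_{S\cup\{\alpha\}}\big).$$
By \eqref{E:N}, the $C_w$ with $\Ld(w)\cap J=\emptyset$ form a basis of $P_J$, and the $C_w$ with $\Ld(w)\cap\Sigma=\Sigma- S$ form a basis of $\pi_S$. In particular, $\pi_S\ne0$ if and only if $\Sigma-S$ is spherical.

The next statement is Rodier's theorem in this setting (compare \cite{He}).

\begin{prop}
The nonzero $\pi_S$ are the irreducible constituents of $I(\chi)$, and each occurs once.
\end{prop}
\begin{proof}
Filter $I(\chi)$ by the size of $\Ld(w)\cap\Sigma$. By \eqref{E:N} this is a filtration by submodules, and its graded module is $\bigoplus_S\pi_S$. The algebra $\cA$ acts triangularly on the basis $C_w$, with distinct diagonal characters $\chi\circ w$. So $\pi_S$ is the direct sum of weight lines indexed by the $w$ with $\Ld(w)\cap\Sigma=\Sigma-S$. These $w$ form an intersection of half-spaces of the Coxeter complex, so any two are joined by a gallery inside this set.

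The element $F_\alpha=T_\alpha(1-z^{-\ta})-(v-1)$ satisfies
$$F_\alpha z^\mu=z^{w_\alpha\mu}F_\alpha,\qquad F_\alpha^2=(1-vz^{\ta})(1-vz^{-\ta}).$$
If $w$ and $ww_\alpha$ both index weights of $\pi_S$, then $w\alpha\notin\pm\Sigma$. Hence $F_\alpha$ maps the first weight line onto the second. Every nonzero submodule contains a weight line, so $\pi_S$ is irreducible.
\end{proof}

If $\chi(\ta)=v$ for all $\alpha\in\Delta$, then $\chi$ is regular and $\Sigma=\Delta$. In this case $\pi_\Delta$ is one-dimensional, with each $T_\alpha$ acting by $v$. This is the \emph{theta representation} $\Theta$.

\subsection{Kazhdan--Lusztig representations}
We repeat the construction for the group $W_\Sigma$. Put
$$p_J=\C[W_\Sigma]\Big/\sum_{\alpha\in J}(1+w_\alpha)\C[W_\Sigma],\qquad \sigma_S=\bigcap_{\alpha\in\Sigma- S}{\rm Ker}\big(p_S\to p_{S\cup\{\alpha\}}\big).$$
Specialize the basis $C_w$ at $v=1$ and twist it by $\varepsilon$. This gives bases of $p_J$ and $\sigma_S$ with the same description as above, now with $w\in W_\Sigma$. The set
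$$\{w\in W_\Sigma:\Ld(w)=\Sigma-S\}$$
is a union of right cells by \cite[Proposition 2.4]{KL}, and $\sigma_S\otimes\varepsilon$ is its Kazhdan--Lusztig representation. In particular $\sigma_\Sigma=\varepsilon$.

\section{Whittaker space of the irreducible constituents} \label{S:main}

\subsection{The twisted permutation representation}
Let $\cV_\chi=\chi\otimes_\cA\cV$. It is spanned by the $z^y$, subject to $z^{y+\mu}=\chi(\mu)z^y$ for $\mu\in Y_{Q,n}$. So it is a direct sum of lines indexed by $\X$. For $\beta\in\Phi$ and $a\in\Z$ put
$$u_\beta(a)=G\big(aQ(\beta^\vee)\big)\,v^{a/n_\beta-\saw{a/n_\beta}}.$$

\begin{lm}\label{L:sg}
The formula
\begin{equation}\label{E:sg}
w\cdot z^y=\prod_{\beta\in\Inv(w)}u_\beta\big(a_\beta(y)\big)\cdot z^{w[y]}
\end{equation}
defines a representation $\sg$ of $W_\Sigma$ on $\cV_\chi$. For $\alpha\in\Sigma$, the image of $(T_\alpha-v)\cV$ in $\cV_\chi$ is $(1+w_\alpha)\cV_\chi$.
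\end{lm}
\begin{proof}
First take $w=w_\alpha$ with $\alpha\in\Sigma$. If $\mu\in Y_{Q,n}$ and $\angb{\mu}{\alpha}=jn_\alpha$, then
$$u_\alpha(a+jn_\alpha)=v^ju_\alpha(a),\qquad \chi(w_\alpha\mu)=v^{-j}\chi(\mu).$$
So the operator is well defined on $\cV_\chi$. It is an involution, since $a_\alpha(w_\alpha[y])=-a_\alpha(y)$ and $u_\alpha(a)u_\alpha(-a)=1$. Composing these operators along a reduced expression of $w$ gives \eqref{E:sg}, which does not depend on the expression. Hence the braid relations hold.

Now let $a=a_\alpha(y)$, so that $k=\lfloor a/n_\alpha\rfloor+1$ in \eqref{E:DL}. Since $\chi(\ta)=v$, the image of $(T_\alpha-v)z^y$ in $\cV_\chi$ is
$$-v^{1-k}\Big(z^y-v^{k-1}\g\big(aQ(\alpha^\vee)\big)z^{w_\alpha[y]}\Big).$$
If $n_\alpha\nmid a$, the bracket is $(1+w_\alpha)z^y$. If $n_\alpha\mid a$, then $z^{w_\alpha[y]}=v^{-a/n_\alpha}z^y$. In this case the bracket is $(1+v)z^y$, while $(1+w_\alpha)z^y=2z^y$. This proves the second assertion.
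\end{proof}

\subsection{Spherical subsets}

\begin{prop}\label{P:acyc}
For every $L\subseteq\Sigma$ one has
$$P_L\otimes_\cH\cV=\cV_\chi\Big/\sum_{\alpha\in L}(1+w_\alpha)\cV_\chi=p_L\otimes_{W_\Sigma}\sg,$$
compatibly with the quotient maps for $L\subseteq L'$. If $L$ is spherical, then the higher $\Tor$ groups of both tensor products vanish.
\end{prop}
\begin{proof}
The first assertion follows from Lemma \ref{L:sg} and the right exactness of tensor products.

Let $L$ be spherical. Then $p_L$ is induced from a finite group, so it is projective. Let $\cH_L$ be the subalgebra generated by $\cA$ and the $T_\alpha$ with $\alpha\in L$. The algebra $\cH$ is a free left $\cH_L$-module, and $P_L$ is induced from a character of $\cH_L$. So it suffices to show that $\cV$ is projective over $\cH_L$. This is an instance of a criterion of Chan and Savin \cite{ChS}, and we include an argument.

The algebra $\cH_L$ is an affine Hecke algebra with positive parameter. By \cite{OS}, its global dimension is $N={\rm rank}\,Y$. It is finite over its central subalgebra $Z=\cA^{W_L}$. Localize at a maximal ideal of $Z$, and choose a system of parameters $x_1,\dots,x_N$ of $Z$ there. It is a regular sequence on $\cA$, hence on the finitely generated free $\cA$-module $\cV$. By Nakayama's lemma, dividing by each $x_i$ raises the projective dimension by one. Therefore
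$${\rm pd}(\cV)+N={\rm pd}\big(\cV/(x_1,\dots,x_N)\cV\big)\le N$$
after localization. So $\cV$ is projective.
\end{proof}

\subsection{A resolution}
The following construction is modelled on the Davis complex \cite{Dav} and on Deodhar's resolution of the sign representation \cite{Deo}. Let $M$ be a functor from the subsets of $\Sigma$ to modules, such as $L\mapsto P_L$ or $L\mapsto p_L$. For $J\subseteq\Sigma$ put
$$\cK^J_k(M)=\bigoplus_{\substack{L_0\subsetneq\dots\subsetneq L_k\subseteq J\\ L_k\text{ spherical}}}M(L_0).$$
This is a complex under the simplicial differential, in which omitting $L_0$ uses the map $M(L_0)\to M(L_1)$. There are inclusions $\cK^J(M)\subseteq\cK^{J\cup\{\alpha\}}(M)$. With the usual signs they make $\bigoplus_{S\subseteq J\subseteq\Sigma}\cK^J(M)$ a double complex. Let $\cK(S,M)$ be its total complex, with $\cK^J_k$ in degree $k-\val{J-S}$. It is bounded.

\begin{lm}\label{L:res}
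The complex $\cK(S,P)$ is quasi-isomorphic to $\pi_S$, and $\cK(S,p)$ is quasi-isomorphic to $\sigma_S$.
\end{lm}
\begin{proof}
We treat $P$; the proof for $p$ is identical. All maps respect the bases $\{C_w\}$, so exactness can be checked for one $w$ at a time.

We first show that the augmentation $\cK^J(P)\to P_J$ is a quasi-isomorphism. Let $\mathscr P$ be the poset of spherical subsets of $J$, and let $\mathscr U$ consist of those that meet $\Ld(w)$. The $w$-part of $\cK^J(P)$ is the relative chain complex of the pair $(\mathscr P,\mathscr U)$. The poset $\mathscr P$ is contractible, since it has a least element.

If $J\cap\Ld(w)=\emptyset$, then $\mathscr U$ is empty, and the homology is $\C$ in degree $0$. Otherwise $J\cap\Ld(w)$ is spherical and lies in $\mathscr U$. The relations
$$L\supseteq L\cap\Ld(w)\subseteq J\cap\Ld(w)$$
then contract $\mathscr U$, so the homology vanishes. In both cases we obtain the $w$-part of $P_J$.

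It follows that $\cK(S,P)$ is quasi-isomorphic to
\begin{equation}\label{E:cube}
P_S\to\bigoplus_{\alpha\in\Sigma-S}P_{S\cup\{\alpha\}}\to\dots\to P_\Sigma .
\end{equation}
The $w$-part of \eqref{E:cube} has one copy of $\C$ for each $J$ with $S\subseteq J\subseteq\Sigma-\Ld(w)$. It is exact unless $S=\Sigma-\Ld(w)$. Hence the only homology of \eqref{E:cube} is $\pi_S$, in degree $0$.
\end{proof}

\begin{thm}\label{T:main}
Let $\chi$ be regular with $\Sigma=\Phi(\chi)\subseteq\Delta$. For all $S\subseteq\Sigma$ and $i\ge0$,
$$\Tor_i^\cH(\pi_S,\cV)\simeq\Tor_i^{\C[W_\Sigma]}(\sigma_S,\sg).$$
In particular, $\Wh(\pi_S)\simeq\Hom_{W_\Sigma}(\sigma_S,(\sg)^*)$.
\end{thm}
\begin{proof}
Only spherical subsets $L$ occur in the bounded complexes of Lemma \ref{L:res}. By Proposition \ref{P:acyc}, the two sides are therefore the homology of $\cK(S,P)\otimes_\cH\cV$ and of $\cK(S,p)\otimes_{W_\Sigma}\sg$. By the same proposition, these two complexes are equal. The last assertion is the dual of the case $i=0$.
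\end{proof}

\begin{cor}\label{C:IE}
Suppose that $\Sigma=\Delta$ is irreducible of affine type, and let $\emptyset\ne S\subsetneq\Delta$. Put $d=\val{\Delta-S}$ and $b_i=\dim H_i(W,\varepsilon\otimes\sg)$. Then
$$\dim\Wh(\pi_S)=\sum_{S\subseteq J\subsetneq\Delta}(-1)^{\val{J-S}}\angb{\sg}{\varepsilon}_{W_J}+\sum_{i=0}^d(-1)^{d-i}b_i.$$
\end{cor}
\begin{proof}
Every proper subset of $\Delta$ is spherical. So all terms of \eqref{E:cube} except $P_\Delta=\Theta$ have no higher Tor against $\cV$. Hence $\dim\Tor_i^\cH(\pi_S,\cV)=b_{i+d}$ for $i\ge1$. Now take Euler characteristics in \eqref{E:cube}.
\end{proof}

\section{Theta representations of loop groups} \label{S:loop}

\subsection{Admissible orbits}
From now on the Dynkin diagram is connected and simply laced. We assume that
\begin{equation}\label{E:hyp}
Q(\alpha^\vee)=1\text{ for all }\alpha\in\Delta,\qquad Y\to\Z^\Delta,\ y\mapsto(\angb{y}{\alpha})_{\alpha},\text{ is surjective.}
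\end{equation}
We identify roots with coroots, write $\Lambda\subseteq Y$ for the lattice they span, and write $(\ ,\ )$ for $B$ on $\Lambda$. Data satisfying \eqref{E:hyp} exist for every diagram: take $Y=\Lambda\oplus\Hom(\Lambda,\Z)$ with $Q(\lambda,x)=\frac12(\lambda,\lambda)+x(\lambda)$.

By \eqref{E:hyp} we may take $\rho\in Y$. Pairing with elements of $Y$ dual to $\Delta$ shows that
\begin{equation}\label{E:sat}
\Lambda\cap Y_{Q,n}=n\Lambda .
\end{equation}
Define $x_y\in\Hom(\Lambda,\Z)$ by $x_y(\beta)=B(y-\rho,\beta)$. The map $y\mapsto x_y$ induces a $W$-equivariant surjection $\X\to\Hom(\Lambda,\Z/n)$, whose fibres have $\val{\X}/n^{\val{\Delta}}$ elements. Put
$$f(a)=G(a)\,q^{\saw{a/n}},\qquad \varphi_y(w)=\prod_{\beta\in\Inv(w)}f\big(x_y(\beta)\big).$$
The function $f$ has period $n$, and $f(a)f(-a)=1$.

\begin{dfn}
An element $y\in\X$ is \emph{admissible} if
\begin{enumerate}
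\item[(A1)] $x_y(\beta)\not\equiv0\bmod n$ for every $\beta\in\Phi$, and
\item[(A2)] $\varphi_y(w)=\varepsilon(w)$ for every $w$ in the stabilizer $W_y$ of $y\in\X$.
\end{enumerate}
\end{dfn}

\begin{lm}\label{L:adm}
Admissibility depends only on the $W$-orbit, and $\dim\Wh(\Theta)$ is the number of admissible orbits in $\X$.
\end{lm}
\begin{proof}
By Theorem \ref{T:main}, $\Wh(\Theta)$ is dual to $\varepsilon\otimes_W\sg$. Since $\sg$ is monomial, its dimension is the number of orbits for which $W_y$ acts on the line $\C z^y$ by $\varepsilon$.

Let $w\in W_y$. By \eqref{E:sat}, $w[y]-y$ lies in $n\Lambda$. Following a reduced expression of $w$ shows that its height is $-t$, where $t=\sum_{\beta\in\Inv(w)}x_y(\beta)$. So $z^{w[y]}=v^{-t/n}z^y$, and \eqref{E:sg} gives $w\cdot z^y=\varphi_y(w)z^y$. Thus the contributing orbits are those that satisfy (A2).

Finally, (A2) implies (A1). If (A1) fails, some $y'$ in the orbit has $x_{y'}(\alpha)\equiv0$ for a simple root $\alpha$. Then $w_\alpha$ fixes $z^{y'}$, so the orbit does not contribute.
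\end{proof}

\subsection{The point $\rho_0/h$}
Let $\Phi_0$ be an irreducible simply-laced finite root system of rank $r$. Write $\Lambda_0$, $P_0$ and $W_0$ for its root lattice, weight lattice and Weyl group. Let $\rho_0$ be its Weyl vector, $h$ its Coxeter number and $\Omega=P_0/\Lambda_0$. In this section $\alpha>0$ runs over the positive roots of $\Phi_0$. Recall that
\begin{equation}\label{E:kill}
\sum_{\alpha>0}\alpha=2\rho_0,\qquad\sum_{\alpha>0}(\xi,\alpha)\alpha=h\xi .
\end{equation}
Call $\xi\in\Lambda_0\otimes\R$ regular if $(\xi,\alpha)\notin\Z$ for all $\alpha$, and put
$$\mathbf b(\xi)=\sum_{\alpha>0}\saw{(\xi,\alpha)}\,\alpha.$$

\begin{lm}\label{L:b}
For regular $\xi$, one has $\mathbf b(\xi)=0$ if and only if $\xi\in W_0\rho_0/h+\Lambda_0$. This set is stable under translation by $P_0$, and it contains $u\rho_0/h$ for every $u$ prime to $h$.
\end{lm}
\begin{proof}
The map $\mathbf b$ is $W_0$-equivariant and $P_0$-periodic. On the open fundamental alcove it equals $h\xi-\rho_0$, by \eqref{E:kill}. This proves the first two assertions. The heights of the positive roots lie between $1$ and $h-1$, so $u\rho_0/h$ is a regular point of $P_0/h$. The only point of $P_0/h$ in the open fundamental alcove is $\rho_0/h$, which proves the last assertion.
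\end{proof}

\subsection{A product of Gauss sums}
We need two known results. The first is \cite[Th\'eor\`eme 1.1]{CS}: the vector with coordinates
\begin{equation}\label{E:PF}
\prod_{\alpha>0}\Gamma\big(\hgt(\alpha)/h\big)^{-(\alpha_i,\alpha)},\qquad 1\le i\le r,
\end{equation}
is the Perron--Frobenius eigenvector of the Cartan matrix of $\Phi_0$. Here the $\alpha_i$ are the simple roots. The eigenvalue $2-2\cos(\pi/h)$ is simple, so the ratios of these coordinates lie in $\Q(\mu_{2h})$.

The second is due to Deligne \cite[\S7]{De} and Gross--Koblitz \cite{GK}; we quote it in the form of \cite[Th\'eor\`eme 4.5]{CS}. Let $K=\Q(\mu_h)$. Let $c(1),\dots,c(h-1)$ be integers such that $\kappa=\sum_ac(a)\{ua/h\}$ is an integer independent of $u\in(\Z/h)^\times$. Then
$$\tilde\Gamma(c)=(2\pi i)^{-\kappa}\prod_a\Gamma(a/h)^{c(a)}$$
is algebraic, and ${\rm Gal}(\overline\Q/K)$ acts on it through a character of finite order with values in $K^\times$. The value of this character at a Frobenius element of a prime $\mathfrak p\nmid 2h$ is
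\begin{equation}\label{E:Frob}
N\mathfrak p^{-\kappa}\prod_a\Big(-\sum_{x \bmod \mathfrak p}\Big(\frac{x}{\mathfrak p}\Big)_h^a\psi_{\mathfrak p}(x)\Big)^{c(a)},
\end{equation}
where $\psi_{\mathfrak p}$ is a nontrivial additive character.

\begin{prop}\label{P:gauss}
Suppose that $h\mid n$. For $\lambda\in\Lambda_0$ put
$$\mathbf j(\lambda)=\prod_{\alpha>0}G\Big(\frac nh\hgt(\alpha)\Big)^{(\lambda,\alpha)}.$$
Then $\mathbf j(\lambda)=1$ whenever $h\mid(\lambda,\rho_0)$.
\end{prop}
\begin{proof}
Put $c_\lambda(a)=\sum_{\hgt(\alpha)=a}(\lambda,\alpha)$, so that $\sum_ac_\lambda(a)=2(\lambda,\rho_0)$. By Lemma \ref{L:b}, for $u$ prime to $h$ we have
$$\sum_ac_\lambda(a)\{ua/h\}=\big(\lambda,\mathbf b(u\rho_0/h)\big)+(\lambda,\rho_0)=(\lambda,\rho_0).$$
So the second result applies to $c_\lambda$, with $\kappa=(\lambda,\rho_0)$.

Choose $\mathfrak p$ so that $q=N\mathfrak p^s$ and $\omega^{n/h}$ is the $h$-th power residue symbol of $\mathfrak p$ composed with the norm. The product $\mathbf j(\lambda)$ does not depend on $\psi$, because $\sum_a ac_\lambda(a)=h\kappa$. By the Hasse--Davenport lifting relation, it is therefore the $s$-th power of \eqref{E:Frob}. Let $\tau$ be the $s$-th power of the Frobenius element. Then
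$$\tau\,\tilde\Gamma(c_\lambda)=\mathbf j(\lambda)\,\tilde\Gamma(c_\lambda),$$
and $\mathbf j(\lambda)$ is a root of unity in $K$.

Since $q\equiv1\bmod 2h$, the element $\tau$ fixes $\Q(\mu_{2h})$. By \eqref{E:PF}, this field contains every ratio $\tilde\Gamma(c_{\alpha_i})/\tilde\Gamma(c_{\alpha_j})$. So $\zeta=\mathbf j(\alpha_i)$ is independent of $i$, and $\mathbf j(\lambda)=\zeta^{(\lambda,\rho_0)}$.

If $h$ is even, every root of unity in $K$ has order dividing $h$, and we are done. If $h$ is odd, then $\Phi_0$ is of type $A$. For an end node $\alpha_1$ one finds $\zeta=G(n/h)G(-n/h)=1$.
\end{proof}

\subsection{The dimension formula}
Let the diagram be the extended diagram of $\Phi_0$. Then $\Lambda=\Lambda_0\oplus\Z\delta$, and the real roots are the $\pm\alpha+j\delta$. The group $W$ is the semidirect product of $W_0$ with the translations $t_\lambda$, $\lambda\in\Lambda_0$, which act on $Y$ by
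\begin{equation}\label{E:transl}
t_\lambda(y)=y+B(y,\delta)\lambda-\Big(B(y,\lambda)+\tfrac12(\lambda,\lambda)B(y,\delta)\Big)\delta
\end{equation}
(see \cite[\S6.5]{Kac}). For $y\in Y$, let $x_0\in P_0$ be the restriction of $x_y$ to $\Lambda_0$, and put
$$k=x_y(\delta),\qquad m=\gcd(k,n),\qquad e=n/m,\qquad \xi=x_0/m .$$

\begin{prop}\label{P:aff}
The element $y$ is admissible if and only if $\xi\in W_0\rho_0/h+\Lambda_0$. In this case $h\mid m$, and the orbit of $y$ in $\X$ has $\val{W_0}e^rh$ elements.
\end{prop}
\begin{proof}
Condition (A1) says that $\xi$ is regular, and we assume this.

\emph{The stabilizer.} Let $w=t_\lambda w_0\in W_y$. By \eqref{E:sat} and \eqref{E:transl}, we have $w_0x_0-x_0+k\lambda\in n\Lambda_0$. Hence $w_0\xi-\xi\in\Lambda_0$, and $w_0=1$ by regularity. Then $k\lambda\in n\Lambda_0$, so $\lambda=e\nu$ with $\nu\in\Lambda_0$. The coefficient of $\delta$ in $w[y]-y$ is now congruent to $-e(x_0,\nu)$ modulo $n$. Therefore
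\begin{equation}\label{E:stab}
W_y=\{t_{e\nu}:\nu\in\Lambda_0,\ m\mid(x_0,\nu)\}.
\end{equation}

\emph{The character.} Let $\alpha>0$ and $N=(\lambda,\alpha)$. If $N>0$, then $\Inv(t_\lambda)$ contains the roots $\alpha+j\delta$ with $0\le j<N$. If $N<0$, it contains the roots $-\alpha+j\delta$ with $1\le j\le -N$. These are all the inversions. In particular $\varepsilon(t_\lambda)=1$, by \eqref{E:kill}. As $j$ runs through $e$ consecutive integers, $jk$ runs through $m\Z/n\Z$. It follows that
\begin{equation}\label{E:hol}
\varphi_y(t_{e\nu})=\prod_{\alpha>0}f_e\big((x_0,\alpha)\big)^{(\nu,\alpha)},\qquad f_e(a)=\prod_{j=0}^{e-1}f(a+jm).
\end{equation}
The distribution relation $\sum_{j=0}^{e-1}\saw{(a+jm)/n}=\saw{a/m}$ gives
$$\val{\varphi_y(t_{e\nu})}=q^{(\nu,\mathbf b(\xi))}.$$
The $\nu$ in \eqref{E:stab} form a sublattice of finite index. So (A2) forces $\mathbf b(\xi)=0$, that is, $\xi\in W_0\rho_0/h+\Lambda_0$. Then $(m/h)\rho_0$ lies in $P_0$, so $h\mid m$.

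\emph{The converse.} Suppose that $\xi\in W_0\rho_0/h+\Lambda_0$. After applying $W_0$ we may assume that $x_0\equiv(m/h)\rho_0\bmod m\Lambda_0$. The condition in \eqref{E:stab} becomes $h\mid(\nu,\rho_0)$. Hence $W_y$ has index $\val{W_0}e^rh$ in $W$.

For $m\nmid a$, the Hasse--Davenport product relation \cite[Chapter 11]{BEW} reads
$$\prod_{j=0}^{e-1}G(a+jm)=\omega(e)^{-ea}\,G(ea)\,C,\qquad C=\prod_{j=1}^{e-1}G(jm).$$
Here $C^2=1$, since $G(b)G(-b)=1$. Insert this in \eqref{E:hol} for $t_{e\nu}\in W_y$. The powers of $q$ cancel because $\mathbf b(\xi)=0$. By \eqref{E:kill}, the exponent of $C$ is $2(\nu,\rho_0)$, which is even. The exponent of $\omega(e)$ is $-eh(x_0,\nu)$, which is divisible by $n$. Finally, $e(x_0,\alpha)\equiv(n/h)\hgt(\alpha)\bmod n$. Thus $\varphi_y(t_{e\nu})=\mathbf j(\nu)$, and this is $1$ by Proposition \ref{P:gauss}.
\end{proof}

\begin{thm}\label{T:loop}
Assume \eqref{E:hyp} and let the diagram be affine. If $h\nmid n$, then $\Wh(\Theta)=0$. If $h\mid n$, then
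$$\dim\Wh(\Theta)=\frac{\val{\X}}{n^rh^2\val{\Omega}}.$$
\end{thm}
\begin{proof}
By Lemma \ref{L:adm} we must count admissible orbits. By Proposition \ref{P:aff} there are none if $h\nmid n$.

Let $h\mid n$. There are $n/h$ classes $k\in\Z/n$ with $h\mid m$; fix one of them. The admissible values of $x_0$ form $\val{W_0}e^r$ classes modulo $n\Lambda_0$. By Lemma \ref{L:b} they are stable under $nP_0$, so they form $\val{W_0}e^r/\val{\Omega}$ classes modulo $nP_0$. Each such class, together with $k$, has $\val{\X}/n^{r+1}$ preimages in $\X$. The group $W$ preserves $k$, and every admissible orbit with this $k$ has $\val{W_0}e^rh$ elements. So each $k$ contributes $\val{\X}/(n^{r+1}h\val{\Omega})$ orbits. Multiplying by $n/h$ gives the formula.
\end{proof}

\section{Theta representations in indefinite type} \label{S:indef}

\begin{thm}\label{T:indef}
Assume \eqref{E:hyp} and let the diagram be connected, simply laced and indefinite. Then $\Wh(\Theta)\ne0$ if and only if the diagram is a complete graph and $3\mid n$.
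\end{thm}
\begin{proof}
Suppose that $y$ is admissible. Let $x:\Lambda\to\Z/n$ be the reduction of $x_y$, and let $A=x(\Lambda)$, which is a cyclic group.

A connected graph that is not of finite type has an induced subgraph of affine type. Let $J\subset\Delta$ be any such subgraph. Write $\Lambda_J$ for its root lattice and $\delta=\sum_{\alpha\in J}d_\alpha\alpha$ for its null root, so that $h=\sum d_\alpha$ is its Coxeter number. Hypothesis \eqref{E:hyp} holds for $J$, and every $w^{-1}[y]$ is admissible for $W_J$. We apply Proposition \ref{P:aff} to it. In the notation of that proposition,
$$x(w\Lambda_J)=(m/h)\Z/n\Z,\qquad x(w\delta)\in m\Z/n\Z.$$
Hence $h$ divides $\val{A}$, and $x(w\delta)\in hA$ for every $w\in W$.

Let $\beta\in\Delta-J$, and put $l=-(\delta,\beta)$. This is the sum of the $d_\alpha$ over the neighbours $\alpha$ of $\beta$ in $J$, so $0\le l\le h$. The span of $W\delta$ contains $w_\beta\delta-\delta=l\beta$. All simple roots are conjugate under $W$, so this span contains $l\Lambda$. Therefore $lA\subseteq hA$. Since $A$ is cyclic of order divisible by $h$, we get $h\mid l$. We have shown:
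\begin{quote}
$(*)$ a vertex outside an affine subgraph $J$ is adjacent to all vertices of $J$ or to none.
\end{quote}

The diagram is connected and is not equal to $J$. So some vertex is adjacent to all of $J$, and the diagram contains a triangle. A triangle is affine with $h=3$, whence $3\mid n$. Let $K$ be a maximal complete subgraph containing the triangle. Any two vertices of $K$ lie in a triangle in $K$. By $(*)$, a vertex outside $K$ that is adjacent to one vertex of $K$ is adjacent to all of them, contrary to maximality. Hence $K=\Delta$.

Conversely, let the diagram be complete and let $3\mid n$. By \eqref{E:hyp}, we can choose $y$ with $x_y(\alpha)=n/3$ for all $\alpha\in\Delta$. Since $(\alpha,\beta)\equiv2\bmod3$ for all $\alpha,\beta\in\Delta$, we have $w_\alpha x=-x$. Thus $wx=\varepsilon(w)x$ for all $w$. So $x$ takes the values $\pm n/3$ on real roots, which is (A1), and every $w\in W_y$ has even length. Along a reduced expression of $w$, the values of $x$ on the inversions are alternately $n/3$ and $-n/3$. Since $f(n/3)f(-n/3)=1$, we obtain $\varphi_y(w)=1$ for $w\in W_y$. Hence $y$ is admissible, and $\Wh(\Theta)\neq0$ by Lemma \ref{L:adm}.
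\end{proof}

\section{Several explicit examples}

\begin{eg}[Finite type]
Assume \eqref{E:hyp} and let $W$ be finite. By \eqref{E:sat}, each stabilizer $W_y$ is generated by the reflections in the roots $\beta$ with $n\mid x_y(\beta)$. These reflections fix $z^y$, so $\sg\simeq\sigma_{\mathscr X}$. Theorem \ref{T:main} then reduces to \eqref{E:Gao}. An element satisfying (A1) has trivial stabilizer, and one exists if and only if $n\ge h$.
\end{eg}

\begin{eg}[Affine $E_8$]
Take $Y=\Lambda_0\oplus\Z\delta\oplus\Z\partial$, where $\partial$ is isotropic, orthogonal to $\Lambda_0$, and $B(\delta,\partial)=1$. This lattice is unimodular, so \eqref{E:hyp} holds and $\val{\X}=n^{10}$. Theorem \ref{T:loop} gives
$$\dim\Wh(\Theta)=\begin{cases}(n/30)^2&\text{if }30\mid n,\\0&\text{otherwise.}\end{cases}$$
In particular, $\Theta$ has a unique Whittaker functional exactly for the $30$-fold cover. By contrast, $\Hom_W(\varepsilon,\sigma_{\mathscr X})$ is nonzero for every $n\ge30$, as one sees from $y=30\partial'$ with $x_{y}$ replaced by the point $x_0=\rho_0$, $k=0$, whose stabilizer consists of translations. So \eqref{E:Gao} fails without the twist.

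For $30\mid n$, an admissible orbit contributes the homology of the lattice $W_y\simeq\Z^8$ to $\Tor_*^\cH(\Theta,\cV)$. Hence these groups are nonzero in each of the degrees $0,\dots,8$.
\end{eg}

\begin{eg}[$E_{10}$]
The root lattice of $E_{10}$ is unimodular, so \eqref{E:hyp} holds for $Y=\Lambda$. The diagram is a tree. By Theorem \ref{T:indef}, $\Wh(\Theta)=0$ for every $n$. This holds even when $30\mid n$, although the theta representation of every proper connected subdiagram is then generic.
\end{eg}

\begin{thebibliography}{SSV2}

\bibitem[BGR]{BGR} N. Bardy-Panse, S. Gaussent and G. Rousseau, \emph{Iwahori--Hecke algebras for Kac--Moody groups over local fields}, Pacific J. Math. 285 (2016).

\bibitem[BEW]{BEW} B. Berndt, R. Evans and K. Williams, \emph{Gauss and Jacobi sums}, Wiley, 1998.

\bibitem[Bu]{Bu} V. Buciumas, \emph{Quantum and $\imath$quantum dualities for metaplectic Gelfand--Graev spaces}, arXiv:2612.16767.

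\bibitem[BP]{BP} V. Buciumas and M. Patnaik, \emph{Metaplectic covers of $p$-adic groups and quantum groups at roots of unity}, Duke Math. J.

\bibitem[ChS]{ChS} K. Y. Chan and G. Savin, \emph{Bernstein--Zelevinsky derivatives: a Hecke algebra approach}, Int. Math. Res. Not. (2019).

\bibitem[CGP]{CGP} G. Chinta, P. Gunnells and A. Pusk\'as, \emph{Metaplectic Demazure operators and Whittaker functions}, Indiana Univ. Math. J. 66 (2017).

\bibitem[CS]{CS} V. Cohen-Aptel and V. Schechtman, \emph{Produits Gamma et vecteurs propres de matrices de Cartan}, arXiv:1010.5945.

\bibitem[Dav]{Dav} M. Davis, \emph{The geometry and topology of Coxeter groups}, Princeton University Press, 2008.

\bibitem[De]{De} P. Deligne, \emph{Hodge cycles on abelian varieties}, Lecture Notes in Math. 900, Springer, 1982, 9--100.

\bibitem[Deo]{Deo} V. Deodhar, \emph{On some geometric aspects of Bruhat orderings II}, J. Algebra 111 (1987).

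\bibitem[Ga1]{Ga1} F. Gao, \emph{Distinguished theta representations for certain covering groups}, Pacific J. Math. 290 (2017).

\bibitem[Ga2]{Ga2} F. Gao, \emph{Kazhdan--Lusztig representations and Whittaker space of some genuine representations}, Math. Ann. 376 (2020).

\bibitem[GGK]{GGK} F. Gao, N. Gurevich and E. Karasiewicz, \emph{Genuine pro-$p$ Iwahori--Hecke algebras, Gelfand--Graev representations, and some applications}, J. Eur. Math. Soc. (2026).

\bibitem[GK]{GK} B. Gross and N. Koblitz, \emph{Gauss sums and the $p$-adic $\Gamma$-function}, Ann. of Math. 109 (1979), 569--581.

\bibitem[He]{He} A. H\'ebert, \emph{Decompositions of principal series representations of Iwahori--Hecke algebras for Kac--Moody groups over local fields}, arXiv:2003.00765.

\bibitem[Kac]{Kac} V. Kac, \emph{Infinite dimensional Lie algebras}, third edition, Cambridge University Press, 1990.

\bibitem[KL]{KL} D. Kazhdan and G. Lusztig, \emph{Representations of Coxeter groups and Hecke algebras}, Invent. Math. 53 (1979).

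\bibitem[KP]{KP} D. Kazhdan and S. Patterson, \emph{Metaplectic forms}, Publ. Math. IH\'ES 59 (1984).

\bibitem[OS]{OS} E. Opdam and M. Solleveld, \emph{Homological algebra for affine Hecke algebras}, Adv. Math. 220 (2009).

\bibitem[PP]{PP} M. Patnaik and A. Pusk\'as, \emph{Metaplectic covers of Kac--Moody groups and Whittaker functions}, Duke Math. J. 168 (2019).

\bibitem[Rod]{Rod} F. Rodier, \emph{D\'ecomposition de la s\'erie principale des groupes r\'eductifs $p$-adiques}, Lecture Notes in Math. 880, Springer, 1981.

\bibitem[SSV1]{SSV1} S. Sahi, J. Stokman and V. Venkateswaran, \emph{Metaplectic representations of Hecke algebras, Weyl group actions, and associated polynomials}, arXiv:1808.01069.

\bibitem[SSV2]{SSV2} S. Sahi, J. Stokman and V. Venkateswaran, \emph{Quasi-polynomial representations of double affine Hecke algebras}, arXiv:2204.13729.

\end{thebibliography}

\end{document}
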